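\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Imag}{Im}

\title{\bfseries\boldmath A Telescoping Proof for the Spectral Region\\ of $n$-Cycle Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verbeken and Ginis determined all eigenvalues of row-stochastic matrices whose graph is a directed $n$-cycle with optional self-loops. We give a short proof of their theorem in full. A number $\lambda$ is such an eigenvalue exactly when $1$ is a product of $n$ points on the ray that starts at $\lambda$ and points away from $1$. One telescoping identity for the partial products bounds the region by the one-loop arcs. The strict case of that bound shows that the arcs are decreasing graphs in angular coordinates. A classical inequality for sines then selects the relevant arc. The proof requires no optimization over a simplex, no differentiation, and no implicit function theorem.
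\end{abstract}

\section{The problem and the theorem}\label{sec:intro}

Fix $n\geq3$. For $\alpha\in[0,1)^n$, the stochastic matrix $A_n(\alpha)$ has $\alpha_j$ in position $(j,j)$, has $1-\alpha_j$ in position $(j,j+1)$, and is zero elsewhere. Indices are cyclic. The problem is to describe
\[
 \Sigma_n=\bigcup_{\alpha\in[0,1)^n}\sigma(A_n(\alpha)).
\]

Without a condition on the support, the corresponding region is known from the work of Dmitriev and Dynkin~\cite{DD} and Karpelevich~\cite{Karp}. Ran and Teng~\cite{RT} conjectured a description of $\Sigma_4$, and Vagenende, Verbeken, Algaba, and Guerry~\cite{Four} determined that set. Verbeken and Ginis~\cite[Theorem~1.1]{VG} solved the problem for every $n$. It is their theorem that we reprove.

The proof in \cite{VG} extends the four-cycle method. It computes the whole range of a convex logarithmic sum over angle vectors with a fixed total, treating bounded and unbounded ranges separately. The implicit function theorem turns the zero set of the maximum into a decreasing graph, and a trigonometric calculation identifies this graph with an algebraic arc \cite[Propositions~3.1, 4.1 and~4.2]{VG}. We replace these three steps by the identity \eqref{eq:telescope}.

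Several ingredients are retained from \cite{Four,VG}: the two angles, the product equation and its argument sum, the filling of the region by segments from $1$ to one-loop eigenvalues, and the interlacing \eqref{eq:interlace}. Lemma~\ref{lem:sector} is their Jensen bound, proved here in the manner of the polygon inequality of Dmitriev and Dynkin; see~\cite{Bes}. Kolchinsky, Ohga, and Ito~\cite{KOI} obtain winding bounds of this kind for more general Markov generators. The argument that the radial equation has a unique root is also known, and appears for a different family in~\cite{Two}. Every fact needed from these papers is proved below.

\subsection{Angular coordinates and the statement}

Let $\Cp$ be the open upper half-plane. For nonzero points of its closure, $\Arg$ takes values in $[0,\pi]$. To $\lambda\in\Cp$ attach the angles $m=\Arg\lambda$ and $M=\Arg(\lambda-1)$. They identify $\Cp$ homeomorphically with $D=\{(m,M):0<m<M<\pi\}$, and the triangle with vertices $0,1,\lambda$ gives
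\begin{equation}\label{eq:coordinates}
 \lambda=\Lambda(m,M):=\frac{\sin M}{\sin(M-m)}\,\ee^{\ii m},
 \qquad \cot m-\cot M=\frac1{\Imag\lambda}.
\end{equation}
By the second formula, $m$ increases strictly as $\lambda$ moves outward on a ray from $1$, and $M$ decreases strictly from $\pi$ as $\lambda$ moves outward on a ray from $0$.

For $1\leq k\leq K=\lfloor(n-1)/2\rfloor$, put
\[
 \theta_k=\frac{2\pi k}{n},\qquad
 \phi_k=\frac{\pi+\theta_k}{2},\qquad
 \gamma_k=\frac{(2k-1)\pi}{n-1}.
\]
Since $\frac{2k-2}{n}<\frac{2k-1}{n-1}<\frac{2k}{n}<1$ for these $k$, we have
\begin{equation}\label{eq:interlace}
 0<\gamma_1<\theta_1<\dots<\gamma_K<\theta_K<\pi .
\end{equation}

\begin{theorem}[Spectral region; Verbeken and Ginis]\label{thm:main}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] For $1\leq k\leq K$ and $m\in[\gamma_k,\theta_k]$, the equation
\begin{equation}\label{eq:radial}
 \rho^n\sin m+\rho\sin(2\pi k-nm)=\sin(2\pi k-(n-1)m)
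\end{equation}
has exactly one root $\rho_k(m)$ in $[0,1]$. The angle
$\beta_k(m)=\Arg(\rho_k(m)\ee^{\ii m}-1)$ is a continuous, strictly decreasing function of $m$, and
\begin{equation}\label{eq:ends}
 \rho_k(\gamma_k)=0,\qquad \rho_k(\theta_k)=1,\qquad
 \beta_k(\gamma_k)=\pi,\qquad \beta_k(\theta_k)=\phi_k.
\end{equation}
\item[(b)] Let $h_k:[\phi_k,\pi)\to(\gamma_k,\theta_k]$ be the inverse of $\beta_k$. For $\phi_1\leq M<\pi$, let $\kappa(M)$ be the largest $k\leq K$ with $\phi_k\leq M$, and put $\mu_n(M)=h_{\kappa(M)}(M)$. For all $(m,M)\in D$,
\[
 \Lambda(m,M)\in\Sigma_n
 \quad\Longleftrightarrow\quad
 M\geq\phi_1\ \text{ and }\ m\leq\mu_n(M).
\]
\item[(c)] The set $\Sigma_n$ is invariant under conjugation and star-convex with centre $1$.
\item[(d)] The set $\Sigma_n\cap\R$ equals $[-1,1]$ for even $n$ and $(0,1]$ for odd $n$. All points of $(0,1)$ are interior to $\Sigma_n$. The origin is always a boundary point, and it lies in $\Sigma_n$ if and only if $n$ is even.
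\end{enumerate}
\end{theorem}

\subsection{Why a telescoping sum suffices}

An eigenvector is built by multiplying successively by $n$ factors, each with argument at least $m$. After every factor is divided by $\lambda$, the partial products still turn in one direction. In the only case that needs an estimate, their total turn is less than $\pi$. They therefore stay in a half-plane, as does every nonnegative combination of them. One such combination telescopes to a function of $\lambda$ alone, whose imaginary part vanishes on the curve \eqref{eq:radial}.

Section~\ref{sec:ray} introduces the factors, and Section~\ref{sec:telescope} proves the half-plane estimate. Sections~\ref{sec:region} and~\ref{sec:real} complete the theorem. Section~\ref{sec:consequences}, which is not part of the proof, reads off the realizing matrices and the boundary.

\section{From the eigenvalue equation to factors on a ray}\label{sec:ray}

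For $\lambda\in\C$, put
\[
 R(\lambda)=\{\lambda+s(\lambda-1):s\geq0\}.
\]
A \emph{factorization at $\lambda$} is a list $z_1,\dots,z_n\in R(\lambda)$ with $z_1\cdots z_n=1$.

\begin{lemma}\label{lem:product}
A number $\lambda$ lies in $\Sigma_n$ if and only if there is a factorization at $\lambda$.
\end{lemma}

\begin{proof}
Row $j$ of $A_n(\alpha)f=\lambda f$ reads $f_{j+1}=z_jf_j$, where
\begin{equation}\label{eq:factors}
 z_j=\frac{\lambda-\alpha_j}{1-\alpha_j}=\lambda+s_j(\lambda-1),
 \qquad s_j=\frac{\alpha_j}{1-\alpha_j}.
\end{equation}
This cyclic recursion has a nonzero solution exactly when $z_1\cdots z_n=1$. As $\alpha_j$ runs through $[0,1)$, the number $s_j$ runs through $[0,\infty)$.
\end{proof}

The rays are nested:
\begin{equation}\label{eq:nested}
 R(\zeta)\subset R(\lambda)\setminus\{\lambda\}
 \qquad\text{if $\lambda$ lies strictly between $1$ and $\zeta\neq1$}.
\end{equation}
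A factorization at $\zeta$ is then also a factorization at $\lambda$. Since $1\in\Sigma_n$ and the matrices are real, Theorem~\ref{thm:main}(c) follows.

Consider a factorization at $\lambda=\Lambda(m,M)\in\Cp$. Its factors are $z_j=\Lambda(u_j,M)$ with $m\leq u_j<M$, and $u_j=m$ only if $z_j=\lambda$. Their product is $1$ and $0<u_j<\pi$, so
\[
 u_1+\dots+u_n=2\pi k\qquad\text{for some }k\in\{1,\dots,K\}.
\]
We call $k$ the \emph{index} of the factorization. It is determined by the factors, so it does not change when the base point is moved by \eqref{eq:nested}.

\begin{lemma}\label{lem:sector}
If there is a factorization of index $k$ at $\Lambda(m,M)$, then $m\leq\theta_k$ and $M\geq\phi_k$.
\end{lemma}

\begin{proof}
The mean of the $u_j$ is $\theta_k$, so $m\leq\theta_k<M$. The moduli $|z_j|=\sin M/\sin(M-u_j)$ have product $1$. The arithmetic--geometric mean inequality and concavity of the sine on $[0,\pi]$ give
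\[
 \sin M=\Bigl(\prod_{j=1}^n\sin(M-u_j)\Bigr)^{1/n}
 \leq\frac1n\sum_{j=1}^n\sin(M-u_j)\leq\sin(M-\theta_k).
\]
As $0<M-\theta_k<M<\pi$, this forces $(M-\theta_k)+M\geq\pi$, which is $M\geq\phi_k$.
\end{proof}

\section{The telescoping identity and the one-loop arcs}\label{sec:telescope}

Throughout this section, $1\leq k\leq K$ and $\gamma_k\leq m\leq\theta_k$. With $V=2\pi k-nm$, the bounds on $m$ become
\begin{equation}\label{eq:V}
 V\geq0,\qquad m+V\leq\pi.
\end{equation}
We first express the position of a point relative to the curve \eqref{eq:radial} through the function
\[
 S(\lambda)=\frac{\lambda^{1-n}-\lambda}{\lambda-1}.
\]

\begin{lemma}\label{lem:sign}
Equation \eqref{eq:radial} has a unique root $\rho_k(m)$ in $[0,1]$, and this root is positive for $m>\gamma_k$. The function $\beta_k$ is continuous, and \eqref{eq:ends} holds. For $\lambda=\Lambda(m,M)\in\Cp$,
\begin{equation}\label{eq:sign}
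 \operatorname{sign}\Imag S(\lambda)=\operatorname{sign}\bigl(\beta_k(m)-M\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:radial} as $F(\rho)=0$, where
\[
 F(\rho)=\rho^n\sin m+\rho\sin V-\sin(m+V).
\]
By \eqref{eq:V}, $F$ increases strictly on $[0,\infty)$ and $F(0)\leq0\leq F(1)$. This gives the unique root. Moreover, $F(0)=0$ exactly when $m=\gamma_k$, and $F(1)=0$ when $m=\theta_k$. Positivity and \eqref{eq:ends} follow, because $\Arg(\ee^{\ii\theta_k}-1)=\phi_k$. If $m_i\to m$, each limit point of $\rho_k(m_i)$ solves \eqref{eq:radial} in $[0,1]$ and so equals $\rho_k(m)$. Hence $\rho_k$ and $\beta_k$ are continuous.

For $\lambda=\rho\ee^{\ii m}$ we have $\lambda^{1-n}=\rho^{1-n}\ee^{\ii(m+V)}$, and therefore
\[
 |\lambda-1|^2\Imag S(\lambda)
 =\Imag\bigl[(\lambda^{1-n}-\lambda)(\overline\lambda-1)\bigr]
 =\rho^{1-n}F(\rho).
\]
This has the sign of $\rho-\rho_k(m)$. Since $\Arg(\rho\ee^{\ii m}-1)$ decreases strictly in $\rho\geq0$, it also has the sign of $\beta_k(m)-M$.
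\end{proof}

\begin{proposition}[The one-loop bound]\label{prop:key}
Let $\lambda=\Lambda(m,M)\in\Cp$ with $\gamma_k\leq m\leq\theta_k$.
\begin{enumerate}
\item[(i)] If there is a factorization of index $k$ at $\lambda$, then $M\leq\beta_k(m)$. The inequality is strict if no factor equals $\lambda$.
\item[(ii)] If $M=\beta_k(m)$, then $\lambda^{1-n},\lambda,\dots,\lambda$ is a factorization of index $k$ at $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $z_j=\lambda+s_j(\lambda-1)$ with $s_j\geq0$. Put $g_j=z_1\cdots z_j/\lambda^j$, so that $g_0=1$ and $g_n=\lambda^{-n}$. Summing the equations $\lambda(g_j-g_{j-1})=(\lambda-1)s_jg_{j-1}$ yields
\begin{equation}\label{eq:telescope}
 S(\lambda)=\sum_{j=1}^n s_j\,g_{j-1}.
\end{equation}
The argument of $g_j$ is $(u_1-m)+\dots+(u_j-m)$. These partial sums have nonnegative terms and end at $V<\pi$. Thus $\Imag g_j\geq0$ for every $j$, and $\Imag S(\lambda)\geq0$. If no factor equals $\lambda$, then $u_1>m$ and $s_2>0$, so the term $s_2g_1$ makes $\Imag S(\lambda)$ positive. Both assertions now follow from \eqref{eq:sign}.

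(ii) By \eqref{eq:sign}, $s=S(\lambda)$ is real, and by definition $\lambda^{1-n}=\lambda+s(\lambda-1)$. Dividing by $\lambda$ and taking imaginary parts gives
\[
 |\lambda|^{-n}\sin V=s\,|\lambda|^{-1}\sin m.
\]
Hence $s\geq0$ and $\lambda^{1-n}\in R(\lambda)$. The $n$ listed factors have product $1$, and their arguments add up to $(m+V)+(n-1)m=2\pi k$.
\end{proof}

\section{Nested rays give monotonicity and membership}\label{sec:region}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $\gamma_k<m'\leq\theta_k$ and $M=\beta_k(m')$. By Proposition~\ref{prop:key}(ii), there is a factorization of index $k$ at
\[
 \zeta=\rho_k(m')\ee^{\ii m'}=\Lambda(m',M).
\]
For $0<m<m'$, the point $\lambda=\Lambda(m,M)$ lies strictly between $1$ and $\zeta$. By \eqref{eq:nested}, the same list is a factorization of index $k$ at $\lambda$, and no factor equals $\lambda$. When $m\geq\gamma_k$, Proposition~\ref{prop:key}(i) therefore gives
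\[
 \beta_k(m')=M<\beta_k(m).
\]
So $\beta_k$ is strictly decreasing. With Lemma~\ref{lem:sign}, this proves (a).

Given $M\in[\phi_1,\pi)$, apply the same construction with $k=\kappa(M)$ and $m'=\mu_n(M)$. It shows that $\Lambda(m,M)\in\Sigma_n$ for $0<m\leq\mu_n(M)$.

Conversely, let $\Lambda(m,M)\in\Sigma_n$, and let $k$ be the index of a factorization at this point. Lemma~\ref{lem:sector} gives $m\leq\theta_k$ and $M\geq\phi_k\geq\phi_1$, so $k\leq\kappa:=\kappa(M)$. If $m\leq\gamma_\kappa$, then $m<h_\kappa(M)$. Otherwise $\gamma_\kappa<m\leq\theta_k$, and \eqref{eq:interlace} forces $k=\kappa$. Proposition~\ref{prop:key}(i) then gives $M\leq\beta_\kappa(m)$, that is, $m\leq h_\kappa(M)$. In both cases $m\leq\mu_n(M)$, which proves (b).
\end{proof}

\section{The real axis and the origin}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Apply Lemma~\ref{lem:product} to a real number $r$. If $|r|>1$, all points of $R(r)$ have modulus greater than $1$, so $r\notin\Sigma_n$. We know that $1\in\Sigma_n$. For $r<1$, the ray is $R(r)=(-\infty,r]$. If $0<r<1$, the list $-1,-r^{2-n},r,\dots,r$ is a factorization. If $-1\leq r\leq0$ and $n$ is even, take every factor equal to $-1$. If $r\leq0$ and $n$ is odd, a product of $n$ points of $R(r)$ is never positive. This determines $\Sigma_n\cap\R$.

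As $\lambda\in\Cp$ tends to $r\in(0,1)$, its angles satisfy $m\to0$ and $M\to\pi$. Close to $r$ we thus have $M>\phi_1$ and $m<\gamma_1<\mu_n(M)$, so $\lambda\in\Sigma_n$ by (b). By conjugation and the real case, $\Sigma_n$ contains a disk about $r$.

Finally, $0$ is a limit of points of $(0,1)\subset\Sigma_n$. It is also a limit of points with argument in $(\theta_K,\pi)$, which Lemma~\ref{lem:sector} excludes from $\Sigma_n$. Hence $0\in\partial\Sigma_n$.
\end{proof}

\section{Realizing matrices and the boundary}\label{sec:consequences}

The proof is constructive and recovers the matrices of \cite[Corollary~6.3]{VG}. For $\lambda=\Lambda(m,M)\in\Sigma_n\cap\Cp$, it uses the factors $\zeta^{1-n},\zeta,\dots,\zeta$ with $\zeta=\Lambda(\mu_n(M),M)$. Solving \eqref{eq:factors} for $\alpha_j$ shows that $\lambda$ is an eigenvalue of $A_n(a,b,\dots,b)$, where
\[
 a=\frac{\zeta^{1-n}-\lambda}{\zeta^{1-n}-1}\in[0,1),\qquad
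 b=\frac{\zeta-\lambda}{\zeta-1}\in[0,1).
\]
If $\lambda=\zeta$, then $b=0$ and there is at most one loop. If $M=\phi_k$, then $\zeta^n=1$ and all loops have the same weight.

The boundary is read off as in \cite[Theorem~5.2]{VG}. Extend $\mu_n$ by zero to $(0,\phi_1)$, and write $\mu_n(M-)$ for its left limit. By Theorem~\ref{thm:main}(a) and \eqref{eq:interlace}, $\mu_n$ is right-continuous, and its only discontinuities are upward jumps at the $\phi_k$. The set $\{m\leq\mu_n(M)\}$ is therefore closed in $D$, with interior $\{m<\mu_n(M-)\}$. Consequently,
\[
 \partial\Sigma_n\cap\Cp
 =\{\Lambda(m,M):(m,M)\in D,\ \mu_n(M-)\leq m\leq\mu_n(M)\}.
\]
The jump at $\phi_k$ contributes a straight segment ending at $\ee^{\ii\theta_k}$. The interval of continuity after it contributes part of the arc $\rho_k(m)\ee^{\ii m}$. These pieces alternate from $1$ to $0$. By Lemma~\ref{lem:sector}, nonreal points of $\Sigma_n$ cannot accumulate at a negative number. Theorem~\ref{thm:main}(d) then shows that $\partial\Sigma_n\cap\R$ is $[-1,0]\cup\{1\}$ for even $n$ and $\{0,1\}$ for odd $n$.

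\section{Conclusion}

The quantity $\Imag S(\lambda)$ is a positive multiple of the polynomial expression $H_n(\lambda)$ used as a sign test in \cite[Proposition~7.1]{VG}. There the test is a consequence of the convex optimization. The identity \eqref{eq:telescope} gives the sign directly from the eigenvalue equation, so the test can serve as the starting point. Moving the base point toward $1$ while keeping the factors fixed then fills the region and proves that its arcs are monotone.

\begin{thebibliography}{9}

\bibitem{Bes}
\'A.~Besenyei, The Brocard angle and a geometrical gem from Dmitriev and Dynkin, \emph{Amer. Math. Monthly} \textbf{122} (2015), 495--499.

\bibitem{DD}
N.~Dmitriev and E.~Dynkin, On characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{10} (1946), 167--184.

\bibitem{Karp}
F.~I. Karpelevich, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{15} (1951), 361--383.

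\bibitem{KOI}
A.~Kolchinsky, N.~Ohga, and S.~Ito, Cycle affinity and winding localize eigenvalues of Markov generators, arXiv:2605.15884 (2026).

\bibitem{RT}
A.~C.~M. Ran and Z.~E. Teng, The nonnegative inverse eigenvalue problem with prescribed zero patterns in dimension three, \emph{Electron. J. Linear Algebra} \textbf{40} (2024).

\bibitem{Four}
B.~Vagenende, B.~Verbeken, A.~Algaba, and M.-A. Guerry, paper on the spectral region of $4$-cycle stochastic matrices, cited here through the account in \cite[Section~1]{VG}.

\bibitem{VG}
B.~Verbeken and V.~Ginis, On the spectral region of $n$-cycle stochastic matrices, arXiv:2606.10143 (2026), version dated 13 September 2026.

\bibitem{Two}
B.~Verbeken and V.~Ginis, The eigenvalue region of a family of Markov chains with randomness confined to two states, arXiv:2609.31768 (2026).

\end{thebibliography}

\end{document}
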